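\documentclass[11pt,reqno]{amsart}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{const}[thm]{Construction}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{arXiv:#1}}
\newcommand{\defi}[1]{\emph{#1}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\X}{\mathfrak X}

\title[Intersection numbers on tropical complexes]{Intersection numbers on
tropical complexes by reduction to strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Cartwright's theorem that the tropical complex of a
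numerically faithful degeneration computes the intersection numbers of divisors
and curves on the generic fiber. We reduce to the case where the curve is a
stratum of the special fiber, and that case is a comparison of coefficients.
The balancing of the specialized curve follows by taking the divisor to be zero.
\end{abstract}
\maketitle

\section{Introduction}

The divisor theory of Baker and Norine on finite graphs~\cite{baker-norine} is
tied to algebraic curves by specialization to the dual graph of a
degeneration~\cite{baker}. In~\cite{cartwright}, Cartwright carried this
picture to higher dimensions. He equips the dual complex of a degeneration with
certain intersection numbers from the special fiber, and uses them to define
curves, Cartier divisors, and an intersection product on the complex. Divisors
and curves on the generic fiber are sent to the complex by a specialization
map~$\rho$.

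His main theorem concerns \defi{numerically faithful} degenerations, those in
which the strata span the numerical classes of divisors and of curves on every
component of the special fiber. The purpose of this paper is to give a simpler
proof of it. We include in the statement the two assertions needed for the
tropical product to be defined.

\begin{thm}[{\cite[Thms.~1.1 and~4.10, Cor.~3.15]{cartwright}}]\label{t:intro}
Let $D$ be a divisor and $C$ a curve on the generic fiber of a regular, strictly
semistable degeneration which is numerically faithful. Then $\rho(D)$ is
$\QQ$-Cartier, $\rho(C)$ is balanced, and
\begin{equation*}
\deg \rho(D) \cdot \rho(C) = \deg D \cdot C.
\end{equation*}
\end{thm}

The idea of the proof is as follows. The curve $C$ degenerates to a sum of
$1$-cycles $\gamma_v$, one on each component $C_v$ of the special fiber. We want
to show that a local equation for $\rho(D)$ at the vertex~$v$ computes the
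degree of the closure~$\overline D$ on~$\gamma_v$. This statement makes sense
for any $1$-cycle on~$C_v$, and it is linear in the numerical class of the
cycle. It is therefore enough to check it for the $1$-dimensional strata. For a
stratum, it turns out to be the definition of a local equation for~$\rho(D)$.

The proof in~\cite{cartwright}, which is the only earlier one we know, has two
branches. The first establishes balancing, through a description of the linear
functions near an arbitrary simplex and a criterion for a specialization to be
a cycle \cite[Lems.~3.13 and~3.14]{cartwright}. The second deduces from that
description a formula for the divisor of a function
\cite[Lem.~4.9]{cartwright}, and then computes the product using a particular
local equation, obtained by expanding the divisor in strata. We prove the same
formula directly, as Lemma~\ref{l:stratum}, and we expand the curve instead.
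The computation then applies to every local equation. In particular, it applies
to linear functions, which are the local equations for $D=0$, and this case is
exactly the balancing condition. Thus the first branch is not needed, and we
work only at vertices. The hypothesis on divisor classes serves only to show
that local equations exist. We do not recover Cartwright's criterion for cycles
of higher dimension, which is not part of Theorem~\ref{t:intro}.

Several ingredients come from earlier work. The divisor $D_\phi$ built from the
slopes of a function is taken from~\cite{cartwright}. For surfaces, the
formula~(\ref{eq:ord}) and a matrix form of Lemma~\ref{l:stratum} appear
in~\cite[Sec.~2]{cartwright-surfaces}. Related slope formulas on more general
skeleta are due to Gubler, Rabinoff, and Werner~\cite{grw} and to
Waeterschoot~\cite{waeterschoot}. Yu~\cite{yu} expresses balancing by means of
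$1$-cycles on the strata. Comparisons of algebraic and combinatorial
intersection products were made for toric varieties by Fulton and
Sturmfels~\cite{fulton-sturmfels} and for toroidal embeddings by
Gross~\cite{gross}. Our proof assumes none of these results. It relies only on
the standard facts of intersection theory stated in
Section~\ref{s:degenerations}.

Sections~\ref{s:degenerations} and~\ref{s:linear} recall the algebraic and the
combinatorial definitions, respectively. The proof of Theorem~\ref{t:intro} is
in Section~\ref{s:intersection}.

\section{Degenerations and specialization}\label{s:degenerations}

In this section, we fix notation and write out the specialization map for
divisors and curves. The definitions are those of~\cite{cartwright}.

Let $R$ be a discrete valuation ring with algebraically closed residue field. A
\defi{degeneration} is a regular, flat, proper $R$-scheme $\X$ whose special
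fiber is reduced with simple normal crossings. Its generic fiber $\X_\eta$ has
dimension $n \geq 1$. The \defi{dual complex} $\Delta$ has a vertex $v$ for each
component $C_v$ of the special fiber, and a $k$-simplex~$s$ for each connected
component $C_s$ of an intersection of $k+1$ of the~$C_v$. The \defi{stratum}
$C_s$ is smooth of dimension $n-k$, and $s$ is a face of $s'$ when $C_s \supset
C_{s'}$. The vertices of a simplex are distinct, but different simplices may
have the same vertices.

Simplices of dimension $n$ are \defi{facets} and those of dimension $n-1$ are
\defi{ridges}. For a vertex $u$ of a ridge $r$, set $\alpha(u,r) = -\deg C_u
\cdot C_r$. The complex~$\Delta$ with these integers is the \defi{weak tropical
complex} of~$\X$. It is called a tropical complex under a further condition
modeled on the Hodge index theorem, which we do not need to assume. The divisor
$\sum_v C_v$ is principal, and its components not containing $C_r$ meet $C_r$
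transversely in the points $C_f$, for $f$ a facet containing~$r$. Hence
\begin{equation}\label{eq:sum}
\sum_{u \in r} \alpha(u,r) = \#\{\text{facets containing } r\}.
\end{equation}

\begin{defn}\label{d:faithful}
A degeneration is \defi{numerically faithful} if the following hold for every
vertex~$v$, with rational coefficients and up to numerical equivalence
on~$C_v$:
\begin{enumerate}
\item[(a)] The strata $C_e$, for edges $e \ni v$, span the divisors on $C_v$.
\item[(b)] The strata $C_r$, for ridges $r \ni v$, span the $1$-cycles on $C_v$.
\end{enumerate}
\end{defn}

We use two facts about intersecting with Cartier divisors. First, for Cartier
divisors $E$ and~$E'$ and a cycle~$Z$, the classes $E \cdot (E' \cdot Z)$ and
$E' \cdot (E \cdot Z)$ agree on the intersection of the three
supports~\cite[Cor.~2.4.2 and Sec.~20.1]{fulton}. Second, a line bundle on a
flat, proper family of curves over~$R$ has the same degree on the fundamental
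cycles of the two fibers~\cite[Sec.~20.3]{fulton}.

Let $Z$ be a $k$-cycle on $\X_\eta$, with closure $\overline Z$ in~$\X$. Its
\defi{specialization} $\rho(Z)$ is a formal sum of $k$-simplices. The
coefficient of a simplex $s$ with vertices $v_0, \ldots, v_k$ is the degree of
the part of $C_{v_0} \cdots C_{v_k} \cdot \overline Z$ lying on~$C_s$.

From now on, $D$ is a divisor and $C$ is a $1$-cycle on~$\X_\eta$. We write
$\gamma_v = C_v \cdot \overline C$, which is a $1$-cycle on~$C_v$. Since the
factors commute and the components of the special fiber meet transversely, the
definition of~$\rho$ reads:
\begin{equation}\label{eq:rho}
\rho(D) = \sum_{\text{ridges } r} (\deg \overline D \cdot C_r)\,[r],
\qquad
\rho(C) = \sum_{\text{edges } e} (\deg C_e \cdot \gamma_v)\,[e].
\end{equation}
In the second sum, $v$ is either endpoint of~$e$, and $C_e$ is regarded as a
divisor on~$C_v$. If $C$ is an integral curve, then $\overline C$ is flat and
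proper over~$R$, and its special fiber has fundamental cycle $\sum_v \gamma_v$.
So the second fact gives, for integral~$C$ and then for all $C$ by linearity,
\begin{equation}\label{eq:conservation}
\deg D \cdot C = \sum_v \deg \overline D \cdot \gamma_v.
\end{equation}

\section{Linear functions, curves, and Cartier divisors}\label{s:linear}

In this section, we recall the intersection product on~$\Delta$. By
(\ref{eq:rho}), we only have to intersect sums of ridges with sums of edges, and
for these the definitions of~\cite{cartwright} can be made explicit.

Identify each simplex with a standard unimodular simplex, so that edges have
length~$1$. A \defi{PL function} on an open subset of $\Delta$ is continuous,
and on each simplex it has finitely many affine pieces, with integer slopes. We
call it \defi{tame} if its restriction to each facet and each ridge is locally
affine.

\begin{const}\label{con:div}
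Let $\phi$ be tame near a point of a ridge~$r$. If $s$ is either $r$ or a facet
containing~$r$, let $\phi_s$ be the affine function on $s$ which agrees
with~$\phi$ near that point. Write $w_f$ for the vertex of a facet $f \supset r$
opposite to~$r$, and set
\begin{equation}\label{eq:ord}
\ord_r(\phi) = \sum_{f \supset r} \phi_f(w_f)
- \sum_{u \in r} \alpha(u,r)\,\phi_r(u).
\end{equation}
By~(\ref{eq:sum}), adding a constant to $\phi$ does not change this number,
which is therefore an integer. The \defi{divisor} of $\phi$ is given locally by
$\div(\phi) = \sum_r \ord_r(\phi)[r]$. A \defi{linear function} is a tame
function whose divisor is zero.
\end{const}

\begin{defn}\label{d:curve}
Let $Z = \sum_e m_e[e]$ be an integral sum of edges, and $\phi$ a PL function
near a point~$p$. The \defi{multiplicity} $\mult_{p,Z}(\phi)$ is the sum of the
slopes of~$\phi$ in all directions leaving $p$ along an edge~$e$, each weighted
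by~$m_e$. We say that $Z$ is \defi{balanced}, or a \defi{curve}, if
$\mult_{p,Z}(\phi) = 0$ whenever $\phi$ is linear near~$p$.
\end{defn}

\begin{defn}\label{d:product}
An integral sum of ridges $E$ is \defi{$\QQ$-Cartier} if there is an integer
$m>0$ such that, near each point $p$, we have $mE = \div(\phi_p)$ for a tame
function~$\phi_p$, called a \defi{local equation} for~$mE$. Its
\defi{intersection product} with a curve $Z$ is
\begin{equation*}
E \cdot Z = \frac{1}{m} \sum_p \mult_{p,Z}(\phi_p)\,[p],
\end{equation*}
and $\deg E \cdot Z$ is the sum of the coefficients.
\end{defn}

The product does not depend on the choices, because the multiplicity is additive
in the function and two local equations for $mE$ differ by a linear function.

\begin{rmk}\label{r:comparison}
We check that these definitions match those of~\cite{cartwright}. There,
linearity along $r$ is defined by sending the $w_f$ and the vertices $u$ of~$r$
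to a basis of a vector space, and asking that the function descend to the
quotient by the vector with coordinates $1$ at $w_f$ and $-\alpha(u,r)$
at~$u$ \cite[Const.~3.2]{cartwright}. This says that (\ref{eq:ord}) vanishes.

The divisor of a function is specified there by
axioms~\cite[Prop.~4.1]{cartwright}. It is additive, local, and zero on linear
functions. On a ridge in no facet, it is given by~(\ref{eq:ord}). On a ridge $r$
in a facet $f$, it is normalized so that $r$ has coefficient~$1$ in
$\div(\lambda)$, where $\lambda$ is the barycentric coordinate of $w_f$ on~$f$,
extended by zero near the interior of~$r$. Since $\ord_r(\lambda) = 1$, the
function $\phi - \ord_r(\phi)\lambda$ is linear along~$r$, so the axioms
give~(\ref{eq:ord}) in this case too.

Finally, \cite{cartwright} does not explicitly require local equations to be
tame, but its product rests on any two of them differing by a linear function.
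Thus, once a tame local equation exists, all of them are tame, and that product
is the one in Definition~\ref{d:product}. (Inside a ridge which lies in no
facet, a PL function may bend without acquiring a divisor. On such ridges,
tameness has to be understood as part of the definition for local equations to
be unique up to linear functions.)
\end{rmk}

\section{Intersection numbers}\label{s:intersection}

In this section, we prove Theorem~\ref{t:intro}. If $\phi$ is a tame function
near a vertex~$v$, we write $\partial_e\phi$ for its slope leaving $v$ along an
edge~$e$, and we form the divisor
\begin{equation*}
D_\phi = \sum_{e \ni v} (\partial_e \phi)\, C_e
\end{equation*}
on~$C_v$. We begin with its degree on a stratum.

\begin{lem}\label{l:stratum}
For every ridge $r$ containing $v$, we have $\ord_r(\phi) = \deg D_\phi \cdot
C_r$.
\end{lem}

\begin{proof}
We may assume that $\phi(v) = 0$. Then each value $\phi_s(w)$ in~(\ref{eq:ord})
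with $w \neq v$ equals $\partial_e\phi$, where $e$ is the edge of $s$ from $v$
to~$w$. So it suffices to show that the resulting coefficient of
$\partial_e\phi$ in~(\ref{eq:ord}) is $\deg C_e \cdot C_r$.

If $e$ is not an edge of $r$, then the coefficient is the number of facets
containing $e$ and~$r$. These facets correspond to the points of the transverse
intersection $C_e \cap C_r$. If $e$ is an edge of~$r$, with other endpoint~$u$,
then the coefficient is $-\alpha(u,r) = \deg C_u \cdot C_r$. This equals $\deg
C_e \cdot C_r$, because $C_e$ is the connected component of the divisor
$C_u\vert_{C_v}$ which contains~$C_r$.
\end{proof}

The next proposition is the reduction to strata. It does not assume that
$\rho(C)$ is balanced.

\begin{prop}\label{p:local}
Suppose that $\X$ satisfies Definition~\ref{d:faithful}(b), and let $\phi$ be
any local equation for $\rho(D)$ at a point~$p$. Then
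\begin{equation*}
\mult_{p,\rho(C)}(\phi) =
\begin{cases}
\deg \overline D \cdot \gamma_v & \text{if $p$ is a vertex $v$,} \\
0 & \text{otherwise.}
\end{cases}
\end{equation*}
\end{prop}

\begin{proof}
At a vertex $v$, the multiplicity is $\deg D_\phi \cdot \gamma_v$
by~(\ref{eq:rho}). We claim that
\begin{equation*}
\deg D_\phi \cdot \gamma = \deg \overline D \cdot \gamma
\end{equation*}
for every $1$-cycle $\gamma$ on~$C_v$. Each side is the degree on $\gamma$ of a
line bundle on~$C_v$, so by~(b) we may take $\gamma = C_r$ for a ridge $r \ni
v$. Then the left side is the coefficient of $r$ in $\div(\phi)$, by
Lemma~\ref{l:stratum}, and the right side is the coefficient of $r$
in~$\rho(D)$. These are equal by hypothesis.

The only other points to consider lie in the interior of an edge $e \ni v$ whose
weight $\deg C_e \cdot \gamma_v$ is non-zero. By~(b), $C_e$ then meets some
$C_r$ with $r \ni v$, so $e$ lies in $r$ or in a facet. Since $\phi$ is tame,
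it is affine along $e$ near~$p$, and its two outgoing slopes cancel.
\end{proof}

We can now prove Theorem~\ref{t:intro}, in a form which separates the roles of
the two parts of Definition~\ref{d:faithful}.

\begin{thm}\label{t:main}
Let $\X$ be a degeneration, with $D$ a divisor and $C$ a $1$-cycle on~$\X_\eta$.
\begin{enumerate}
\item[(i)] If $\X$ satisfies Definition~\ref{d:faithful}(a), then $\rho(D)$ is
$\QQ$-Cartier.
\item[(ii)] If $\X$ satisfies Definition~\ref{d:faithful}(b), then $\rho(C)$ is
a curve, and $\deg \rho(D) \cdot \rho(C) = \deg D \cdot C$ whenever $\rho(D)$ is
$\QQ$-Cartier.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), choose $m > 0$ such that, for each vertex $v$, the restriction of
$\cO(m\overline D)$ to $C_v$ is numerically equivalent to an integral
combination $\sum_{e \ni v} a_{v,e} C_e$. On each simplex containing~$v$, take
the affine function with value $0$ at $v$ and slope $a_{v,e}$ along each of its
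edges $e \ni v$. These glue to a tame function $\phi$ on the open star of~$v$,
which is the union of the interiors of those simplices. By Lemma~\ref{l:stratum}
and~(\ref{eq:rho}), $\div(\phi) = m\rho(D)$ on this star, and the open stars
cover~$\Delta$.

For (ii), a linear function is a local equation for $\rho(0)$, so
Proposition~\ref{p:local} for the zero divisor says that $\rho(C)$ is balanced.
If $m\rho(D) = \rho(mD)$ has local equations, then the same proposition
for~$mD$ gives
\begin{equation*}
\rho(D) \cdot \rho(C) = \sum_v (\deg \overline D \cdot \gamma_v)\,[v],
\end{equation*}
which has degree $\deg D \cdot C$ by~(\ref{eq:conservation}).
\end{proof}

\begin{ex}\label{ex:plane}
In the special fiber of $\PP^2_R$, choose a point $x$ on a line~$\ell$. Let $\X$
be obtained by blowing up $x$ and then the strict transform of~$\ell$. The dual
complex is a triangle with edges $e_{ij}$, whose vertices $v_1$, $v_2$,
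and~$v_3$ correspond to the original plane and the two exceptional divisors, in
order. Each component is a ruled surface whose two $1$-dimensional strata are a
section and a fiber, so $\X$ is numerically faithful.

Let $C = D$ be a line whose reduction misses~$x$, so that $\rho(D) = [e_{13}]$.
Then $\gamma_{v_2} = 0$, while $\gamma_{v_1}$ and $\gamma_{v_3}$ are numerically
equivalent to $C_{e_{12}} + C_{e_{13}}$ and $C_{e_{23}}$, respectively. As in
the proof of Proposition~\ref{p:local}, we find the multiplicity at each vertex
by replacing each stratum with its coefficient in~$\rho(D)$. This gives $\rho(D)
\cdot \rho(C) = [v_1]$, of degree~$1$, without writing down a local equation.
\end{ex}

\begin{thebibliography}{GRW14}

\bibitem[Bak08]{baker}
M.~Baker, \emph{Specialization of linear systems from curves to graphs},
Algebra Number Theory \textbf{2} (2008), 613--653.

\bibitem[BN07]{baker-norine}
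M.~Baker and S.~Norine, \emph{Riemann--Roch and Abel--Jacobi theory on a finite
graph}, Adv. Math. \textbf{215} (2007), 766--788.

\bibitem[Car13]{cartwright}
D.~Cartwright, \emph{Tropical complexes}, \arxiv{1308.3813}. Statement numbers
refer to the revised version.

\bibitem[Car15]{cartwright-surfaces}
D.~Cartwright, \emph{Combinatorial tropical surfaces}, \arxiv{1506.02023}.

\bibitem[Ful98]{fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, Berlin, 1998.

\bibitem[FS97]{fulton-sturmfels}
W.~Fulton and B.~Sturmfels, \emph{Intersection theory on toric varieties},
Topology \textbf{36} (1997), 335--353.

\bibitem[Gro15]{gross}
A.~Gross, \emph{Intersection theory on tropicalizations of toroidal
embeddings}, \arxiv{1510.04604}.

\bibitem[GRW14]{grw}
W.~Gubler, J.~Rabinoff, and A.~Werner, \emph{Skeletons and tropicalizations},
\arxiv{1404.7044}.

\bibitem[Wae25]{waeterschoot}
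A.~Waeterschoot, \emph{Harmonic covers of skeleta}, \arxiv{2503.13875}.

\bibitem[Yu13]{yu}
T.~Y. Yu, \emph{Balancing conditions in global tropical geometry},
\arxiv{1304.2251}.

\end{thebibliography}

\end{document}
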